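\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title[Creation of blow-up in 3-D Keller-Segel]{Creation of blow-up in 3-D Keller-Segel model via steady dissipation enhancing flows in whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Strong flows which enhance dissipation prevent blow-up in the parabolic-elliptic Keller-Segel model. We show that this principle fails for the parabolic-parabolic model in $\R^3$. For any smooth, non-negative, compactly supported data with $n_0\not\equiv0$ and $\sup c_0>2\pi\sqrt{2/3}$, we construct one smooth, steady, dissipation enhancing flow for which the solution blows up in finite time at arbitrarily large amplitudes. The cell density may be so small that the solution without flow is global. The constant is sharp: below it, every dissipation enhancing flow suppresses blow-up.

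\section{Introduction}

This paper concerns the 3-D Keller-Segel model transported by a strong incompressible flow:
\begin{equation}\label{ks}
\begin{cases}
\partial_t n+Au\cdot\nabla n-\Delta n+\nabla\cdot(n\nabla c)=0,\\
\epsilon\big(\partial_t c+Au\cdot\nabla c\big)-\Delta c=n-c,\\
n(x,0)=n_0(x),\quad\text{and}\quad c(x,0)=c_0(x)\ \text{ if }\epsilon=1,\qquad x=(x',x_3)\in\R^2\times\R .
\end{cases}
\end{equation}
The cell density $n$ and the chemical concentration $c$ are non-negative, $\epsilon\in\{0,1\}$, and $A$ is the amplitude. A \emph{flow} is a smooth divergence-free field $u$ whose spatial derivatives of every positive order are bounded. Following \cite{z}, a steady flow is \emph{dissipation enhancing} if the solutions of
\begin{equation}\label{ps}
\partial_t\vartheta+Au\cdot\nabla\vartheta=\Delta\vartheta
\end{equation}
satisfy $\|\vartheta(t)\|_2\to0$ as $A\to\infty$, for every $t>0$ and every $\vartheta(0)\in L^2(\R^3)$. This is the whole space counterpart of relaxation enhancement \cite{ckrz}. The Couette flow is an example.

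For $A=0$, solutions can blow up. When $\epsilon=1$, Winkler \cite{w} proved this for radial solutions in a ball; see also the recent criterion in \cite{lz}.

For $\epsilon=0$, suppression of blow-up follows from a general principle. Kiselev and Xu \cite{kx} showed that on $\T^2$ and $\T^3$ every relaxation enhancing flow makes a given solution global once $A$ is large. Iyer, Xu and Zlato\v s \cite{ixz} showed that a short dissipation time is enough. Shear flows were treated by Bedrossian and He \cite{bh}.

For $\epsilon=1$ the flow also steepens $\nabla c$, and the known results concern special flows. He \cite{h}, Zeng, Zhang and Zi \cite{zzz}, and Deng, Shi and Wang \cite{dsw} obtained suppression by monotone shears under a smallness condition on $\nabla c_0$. The last paper treats the Couette flow in $\R^3$, suggests that such a condition is intrinsic, and leaves other flows open. The condition has since been removed by He \cite{h2,h3} for certain time-dependent shears, and by Chen, Cui, Wang and Zhang \cite{ccwz} near the planar Couette flow. Their proofs use a balance between gradient growth and enhanced dissipation, and a heuristic computation in \cite{h2} indicates that other flows lack this balance. To our knowledge it has remained open whether the principle of Kiselev and Xu holds for $\epsilon=1$, or whether the steepening can really produce a singularity.

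We answer this question in $\R^3$. Set
$$\Lambda_*=2\pi\sqrt{2/3}.$$

\begin{thm}\label{main}
(Creation of blow-up.) Let $\epsilon=1$, and let $n_0,c_0\in C_c^\infty(\R^3)$ be non-negative with
$$n_0\not\equiv0,\qquad \|c_0\|_\infty>\Lambda_* .$$
There exist a steady dissipation enhancing flow $u$ and amplitudes $A_k\to\infty$ such that the solution of \eqref{ks} with $A=A_k$ blows up at a finite time $T^*_k$. Moreover $T^*_k\to0$.
\end{thm}

Neither the condition $\epsilon=1$ nor the constant $\Lambda_*$ can be improved:

\begin{thm}\label{supp}
(Suppression of blow-up.) Let $u$ be any steady dissipation enhancing flow, and let the initial data be non-negative Schwartz functions. Suppose that $\epsilon=0$, or that $\epsilon=1$ and $\|c_0\|_\infty<\Lambda_*$. Then the solution of \eqref{ks} is global for all sufficiently large $A$.
\end{thm}

\begin{remark}
Theorem \ref{main} puts no lower bound on $n_0$. For fixed $c_0$ and small $n_0$, the solution with $A=0$ is global, by Proposition \ref{local} and Lemma \ref{small}. The singularity is then due to the flow. By Theorem \ref{supp}, the same flow suppresses blow-up for all data in the parabolic-elliptic model. So for general flows a restriction on $c_0$ is indeed intrinsic, and it concerns the height of $c_0$ rather than its gradient.
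\end{remark}

\begin{remark}
The flow depends on the data, and we obtain blow-up along a sequence of amplitudes, not for every large amplitude. We do not determine the blow-up profile. The case $\|c_0\|_\infty=\Lambda_*$ and the analogue of Theorem \ref{main} on the torus are not treated.
\end{remark}

The proof of Theorem \ref{main} has three ingredients. First, we alternate planar rearrangements with short periods of diffusion. If $\|c_0\|_\infty>2\pi/\sqrt p$, this produces the density $N$ on a volume of order $N^{-p}$, in an arbitrarily short time. Such a cluster is supercritical when $p<3/2$, which explains $\Lambda_*$. Second, we lay these operations out in space along a uniform stream, and so obtain a steady flow. The $k$-th stretch of the stream is tuned to $A_k$ and returns the fluid almost unchanged at much larger amplitudes. Third, we must detect a true singularity without symmetry and in the presence of a drift. We show that the minimum of the free energy of a smooth solution avoids a certain interval. A connected family of flows whose two ends lie on opposite sides of this gap must contain a flow with a singular solution.

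Several tools are borrowed. Weighted functionals $\int n^p\varphi(c)$, including trigonometric weights, come from work on chemotaxis-consumption systems \cite{t,bk,zt}. The modified entropy is that of Nagai \cite{n}. Approximation of rearrangements by diffeomorphisms is classical, see \cite{bg}. Successive conjugation at widely separated scales is in the spirit of Anosov and Katok \cite{ak}, and threshold arguments along families of parabolic solutions go back at least to \cite{nst}.

Section 2 contains the stirring construction and the inequalities for the free energy. The two theorems are proved in Section 3, and two technical proofs are given in the appendix. The letter $C$ stands for positive constants whose values may vary.

\section{Stirring protocols and computational lemmas}

A \emph{state} is a pair $W=(n,c)$ of non-negative Schwartz functions. \emph{Free evolution} means \eqref{ks} with $\epsilon=1$ and $A=0$. It conserves $M=\|n\|_1$ and does not increase $\max\{\|c\|_1,M\}$.

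\subsection{Protocols}

A \emph{planar map} is a finite composition of time-one maps of bounded flows $(v_1(x'),v_2(x'),0)$. An \emph{axial shear} is a map $x\mapsto x\pm\sin(2\pi jx_1)e_3$. A \emph{protocol} is a finite list of operations of two kinds: replacing $W$ by $W\circ\Psi$ for one of these maps, and waiting, that is, free evolution for some time. Its \emph{duration} is the total waiting time. It is \emph{planar} if it uses no axial shear.

On a fine laminate the reaction terms are negligible, and $w=(n,c)$ solves
\begin{equation}\label{fast}
\partial_\tau w=\partial_y\big(D(w)\partial_yw\big),\qquad
D(n,c)=\begin{pmatrix}1&-n\\0&1\end{pmatrix},\qquad y\in\T=\R/\mathbb Z .
\end{equation}
Here $c$ solves the heat equation and $n$ solves a linear equation. Smooth solutions are therefore global and depend smoothly on their data.

\begin{lemma}\label{two}
Let $W$ be a state, and let $\phi(s,y)$ be smooth on $\R\times\T$ and bounded with all derivatives. Let $\W(\tau,x,\cdot)$ solve \eqref{fast} with $\W(0,x,y)=W(x+\phi(x_2,y)e_1)$.

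(i) Fix $\tau$. Compose $W$ with $x\mapsto x+\phi(x_2,jx_2)e_1$ and wait for the time $\tau/j^2$. For large $j$ the solution exists, and the final state is $\W(\tau,x,jx_2)+O(1/j)$ in $L^1\cap L^\infty$.

(ii) As $\tau\to\infty$, $\ \sup_y\big|\W(\tau,x,y)-\int_\T\W(0,x,y')dy'\big|\to0$ in $L^1\cap L^\infty$.

Both statements are uniform for $\phi$ in bounded sets, and hold for any two distinct coordinates in place of $x_1,x_2$.
\end{lemma}

\begin{proof}
The function $\W$ and its derivatives decay rapidly in $x$. In the variables $(\tau,X)=(j^2t,jx)$ the term $n-c$ acquires the factor $j^{-2}$. The function $\W(\tau,X/j,X_2)$ has the correct initial value and solves the system up to an error $O(j^{-1}(1+|X|/j)^{-4})$. Lemma \ref{pert}, with the norm $\|\cdot\|_\infty+j^{-3}\|\cdot\|_1$, gives (i).

For (ii), the coefficients $c_y,c_{yy}$ decay exponentially in $\tau$. The maximum principle gives $n\le C\sup_yn(0,x,y)$. Duhamel's formula then gives exponential convergence to the mean, with a constant that decays rapidly in $x$.
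\end{proof}

Taking $\phi=\varrho\sin2\pi y$, we obtain the following fact.
\begin{equation}\label{conv}
\parbox{0.85\textwidth}{A protocol of arbitrarily short duration can convolve a given state with the law of $\varrho\sin(2\pi y)e_i$, up to an arbitrarily small error in $L^1\cap L^\infty$. Here $\varrho$ is arbitrary for $i=1,2$, and $\varrho=1$ for $i=3$.}
\end{equation}

Two non-negative solutions of \eqref{fast} satisfy $\|(c-\bar c)(\tau)\|_1\le\|(c-\bar c)(0)\|_1$ and
\begin{equation}\label{stab}
\|(n-\bar n)(\tau)\|_1\le\|(n-\bar n)(0)\|_1+\tfrac12\sup\bar n\cdot\|(c-\bar c)(0)\|_2 .
\end{equation}
Indeed, let $\tilde n$ have the drift $c_y$ and the initial value $\bar n(0)$. Then $\|n-\tilde n\|_1$ does not increase, and
$$\int\bar n\log\frac{\bar n}{\tilde n}\,dy\le\frac14\iint\bar n|(c-\bar c)_y|^2dy\,d\tau\le\frac18\sup\bar n\cdot\|(c-\bar c)(0)\|_2^2 .$$
Pinsker's inequality gives \eqref{stab}.

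\begin{lemma}\label{rearr}
Let $\{\Omega_i\}$ and $\{\Omega_i'\}$ be finite families of disjoint bounded measurable subsets of $\R^2$ with $|\Omega_i|=|\Omega_i'|$. For every $\e>0$ there is a planar map $\Psi$ with $|\Psi(\Omega_i')\triangle\Omega_i|<\e$ for all $i$.
\end{lemma}

\begin{proof}
Approximate $\Omega_i$ and $\Omega_i'$ by equally many slightly shrunken squares of a fine grid. A square can be translated along any unobstructed segment by a compactly supported Hamiltonian field which vanishes on the other squares. In each family, move the squares horizontally to widely separated places, starting from the rightmost. Widely separated squares can be moved to any other such places in any order. Composing these motions and their inverses gives $\Psi$.
\end{proof}

\subsection{Computational Lemmas: Concentration of Cells}\label{sconc}

In this subsection the initial state $W_0$ has the following properties.
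\begin{equation}\label{col}
\parbox{0.85\textwidth}{$W_0$ is supported in $|x_3|\le L$ and is independent of $x_3$ near each of the points $(i,0,0)$, $i=1,2,3$. We have $c_0>\Lambda_*$ near the first point, $W_0=0$ near the second, and $n_0>0$ near the third.}
\end{equation}
All protocols begin with a prescribed \emph{opening}. This is the operation of Lemma \ref{two}(i) with
\begin{equation}\label{open}
\phi(s,y)=\varrho\,\zeta(s)\sin2\pi y,\qquad \zeta=0\text{ near }0,
\end{equation}
where $\varrho,\zeta,\tau$ are fixed and $j$ may be any sufficiently large integer. Its purpose will be to make the final flow dissipation enhancing. Fix small discs around the points $(i,0)$, inside the strip where $\zeta(x_2)=0$, and an interval $I\ni0$, such that $W_0$ is independent of $x_3\in I$ over these discs.

A sequence of states $W_k$ is \emph{prepared} if its members are final states of planar protocols whose durations tend to zero, and
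$$\limsup_k\|c_k\|_\infty\le\|c_0\|_\infty,\qquad \int_{|x_3|>L}|W_k|\to0 .$$
Measures below are finite, non-negative and compactly supported in $[0,\infty)^2$. The \emph{law} of a map is the image of Lebesgue measure under it. A measure $\mu$ is \emph{attainable} if there are a prepared sequence $W_k$, bounded sets $\Omega_k\subset\R^2$ and maps $w_k(x')$ on $\Omega_k$ with law $\mu$ such that
$$\|W_k-w_k\|_{L^1(\Omega_k\times I)}\to0 .$$
In that case, for any map $w$ with law $\mu$ on a bounded set $\Omega$, some prepared sequence converges to $w\one_\Omega$ in $L^1(\{|x'|<R\}\times I)$ for every $R$. To see this, use Lemma \ref{rearr} to match the preimages of small cells under $w$ and $w_k$, and to fill the rest of a large disc from a distant region where $W_k$ is negligible. The exceptional set is harmless, because its measure is chosen after the bounded function $W_k$.

Write $\mu\succ\nu$ if, for every measure $\rho$ and every $\theta>0$, the attainability of $\rho+\theta\mu$ implies that of $\rho+\theta\nu$. This relation is transitive, respects sums and positive multiples, and holds when $\nu\le\mu$. By a diagonal argument it is closed under weak limits of $\nu$ with fixed mass and uniformly bounded supports.

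\begin{lemma}\label{rules}
(i) Let $w(\tau,s,y)$, $s\in[0,1]$, be a measurable family of solutions of \eqref{fast} with non-negative data bounded in $C^\infty(\T)$. If $\nu_\tau$ is the law of $w(\tau,\cdot,\cdot)$, then $\nu_0\succ\nu_\tau$.

(ii) If $\nu$ is a probability measure with barycenter $U$, then $\nu\succ\delta_U$.
\end{lemma}

\begin{proof}
Let $\rho+\theta\nu_0$ be attainable. Put $\Omega=[0,1]\times[0,\theta]$, and let $w'$ have law $\rho$ on a bounded set $\Omega'$ disjoint from $\Omega$. For an integer $J$, the function
$$\overline\W(\tau,x,y)=w(\tau,x_2/\theta,Jx_1+y)\one_\Omega(x')+w'(x')\one_{\Omega'}(x')$$
solves \eqref{fast} for each $x$ and is bounded uniformly in $J$. Choose a prepared sequence $W_J$ within $1/J$ of $\overline\W(0,\cdot,0)$ in $L^1(\{|x'|<J\}\times I)$. Apply Lemma \ref{two} to $W_J$, with a periodic $\phi(y)\in[0,1/J]$ equal to $y/J$ on $[0,1-1/J]$.

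Let $X=(\Omega\cup\Omega')\times I$. By continuity of translations, $\W-\overline\W\to0$ in $L^1(X\times\T)$ at time $0$, as $J\to\infty$. The $c$-components are uniformly bounded, so \eqref{stab} gives the same at time $\tau$. For fixed $J$, continuity and periodicity in $y$ yield
$$\int_X|\W-\overline\W|(\tau,x,jx_2)\,dx\to\|(\W-\overline\W)(\tau)\|_{L^1(X\times\T)}\qquad(j\to\infty).$$
Integrating first in $x_1$, we see that $\overline\W(\tau,x,jx_2)$ has law $\rho+\theta\nu_\tau$ on $\Omega\cup\Omega'$. If $j=j(J)$ grows fast enough, the new states are prepared, and (i) follows.

For (ii), repeat the construction with a measurable $w(y)$ of law $\nu$, and use Lemma \ref{two}(ii) in place of \eqref{stab}.
\end{proof}

As $j\to\infty$, the opening leaves $W_0$ unchanged over the three discs. By Lemma \ref{rules}(ii), a small multiple of
$$\mu_0=\delta_{U_1}+\delta_{0}+\delta_{U_3}$$
is attainable, where $U_1=(n_1,c_1)$ has $c_1>\Lambda_*$ and $U_3$ has a positive first component. Put $n_*=n_1+1$, and fix
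$$p\in(1,3/2),\qquad 0<c_-<c_+<c_1,\qquad c_+-c_-=2\pi/\sqrt p .$$
We first show that all large densities can be produced, without estimating the cost.

\begin{lemma}\label{cat}
If $\nu$ is supported in $[n_*,\infty)\times[c_-,c_+]$, then $C\mu_0\succ\nu$ for some $C=C(\nu)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of points $U$ such that $C\mu_0\succ\delta_U$ for some $C$. It is convex by Lemma \ref{rules}(ii). By approximation with atoms, the conclusion holds for every $\nu$ supported in the convex hull of finitely many points of $\mathcal K$. The function $\Phi(c)=\sup\{n:(n,c)\in\mathcal K\}$ is positive and concave on $(0,c_1)$. If $\Phi\equiv\infty$, then any rectangle $[n_*,N]\times[c_-,c_+]$ lies in a triangle with vertices $0$, $U_1$ and a point of $\mathcal K$, and we are done.

Otherwise $\Phi$ is finite, and differentiable at some $c_*$. Let $l(n,c)=n-\Phi'(c_*)c$. Let $U$ and $U-\xi$ be the points of the graph over $c_*$ and $c_*-\e$. For small $\e$,
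$$l(D(U)\xi)=l(\xi)-\Phi(c_*)\e=o(\e)-\Phi(c_*)\e<0 .$$
Solve \eqref{fast} with the datum $U-\xi\sin^2\pi y$. Since $\partial_\tau w(0,0)=-2\pi^2D(U)\xi$, we have $l(w(\tau,0))>l(U)$ for some small $\tau$. This remains true when $U$ and $U-\xi$ are replaced in the datum by nearby points of $\mathcal K$. Apply Lemma \ref{rules}(i), keep only the values with $y$ near $0$, and average them. We obtain a point of $\mathcal K$ above the tangent to $\Phi$, a contradiction.
\end{proof}

On the strip $\{n>0,\ c_-<c<c_+\}$ put
$$\psi(c)=\sin\Big(\frac{\sqrt p}2(c-c_-)\Big),\qquad z=\log\frac n{\psi(c)},\qquad \xi=\Big(\Big(\frac12+\frac{\psi'}\psi\Big)n,\ 1\Big),$$
and define $\LL\eta=\nabla^2\eta\,(\xi,D\xi)$, where the Hessian is taken in the variables $(n,c)$. Thus
$$\LL\eta=\Big(\frac{\psi'^2}{\psi^2}-\frac14\Big)n^2\eta_{nn}+2\frac{\psi'}\psi n\eta_{nc}+\eta_{cc}.$$
In the coordinates $(z,c)$ this operator has constant coefficients. We identify measures with their densities with respect to $dz\,dc$. Then
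\begin{equation}\label{L}
\LL=\partial_c^2-\tfrac14\partial_z^2+\tfrac{p+1}4\partial_z,\qquad
-\LL^*\big(\psi(c)\gamma(z)\big)=\tfrac14\psi(c)\,(\partial_z+1)(\partial_z+p)\gamma .
\end{equation}

\begin{lemma}\label{inf}
Let $g\ge0$ be smooth and compactly supported in the strip, and let $f$ be the density of a measure. If $f\ge\theta$ and $f-\LL^*g\ge\theta$ on a neighborhood of $\operatorname{supp}g$ for some $\theta>0$, then $f\succ f-\LL^*g$.
\end{lemma}

\begin{proof}
Let $w_U$ solve \eqref{fast} with the datum $U+\e\sqrt2\,\xi(U)\cos2\pi y$. Let $g^\e_\tau$ be the image of $g(U)\,dz\,dc\,dy$ under $(U,y)\mapsto w_U(\tau,y)$. Lemma \ref{rules}(i) gives $g_0^\e\succ g_\tau^\e$. For small $\e$ the maps $U\mapsto w_U(\tau,y)$ are diffeomorphisms near $\operatorname{supp}g$, close to the identity. So $g^\e_\tau$ is a density which is smooth in all variables, including $\e$ and $\tau\ge0$. For every test function $\eta$,
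$$\frac d{d\tau}\int\eta(w_U)dy=-\int\nabla^2\eta(w_U)\big(\partial_yw_U,D(w_U)\partial_yw_U\big)dy
=-4\pi^2\e^2\big(\LL\eta(U)+O(\e+\tau)\big).$$
This identifies the leading Taylor coefficient of $\partial_\tau g^\e_\tau$, and therefore
$$\sigma_\e:=\frac{g^\e_\e-g^\e_0}{4\pi^2\e^3}\to-\LL^*g\quad\text{uniformly}.$$
For small $\e$ and all $t\in[0,1]$ we have $f+t\sigma_\e\ge\theta/2$ on the supports of $g_0^\e$ and $g^\e_\e$. If $J$ is large, $f+t\sigma_\e$ dominates $g_0^\e/(4\pi^2\e^3J)$, so that $f+t\sigma_\e\succ f+(t+1/J)\sigma_\e$. After $J$ steps we get $f\succ f+\sigma_\e$. Now let $\e\to0$.
\end{proof}

\begin{lemma}\label{conc}
Fix $\alpha\in(3(p-1)/p,\,1)$. For every sufficiently small $r$ there is a prepared sequence whose cell mass in $\{|x'|\le r^{3/2},\ |x_3|\le L\}$ is at least $r^\alpha$.
\end{lemma}

\begin{proof}
Take $0\le\omega\in C_c^\infty(1,2)$ with $\omega\not\equiv0$. For large $N$ set
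$$\gamma(z)=\frac{4N^{-p}}{p-1}\int_z^\infty\big(e^{p(s-z)}-e^{s-z}\big)\,\omega(s-\log N)\,ds .$$
Then $\gamma\ge0$, and $\gamma=0$ for $z\ge2+\log N$. Moreover $|\gamma|+|\gamma'|+|\gamma''|\le Ce^{-pz}$ with $C$ independent of $N$, and $(\partial_z+1)(\partial_z+p)\gamma=4N^{-p}\omega(z-\log N)$.

Let $\chi(n)$ be a cut-off equal to $0$ for $n\le2n_*$ and to $1$ for $n\ge3n_*$. Put $g=\chi(n)\psi(c)\gamma(z)$. It is supported in the compact set $\{2n_*\le n\le e^2N\psi(c)\}$. By \eqref{L},
\begin{equation}\label{gain}
-\LL^*g=N^{-p}\psi(c)\,\omega(z-\log N)\ge0\qquad\text{for }n\ge3n_* .
\end{equation}
For $2n_*\le n\le3n_*$ we have $e^{-pz}\le C\psi^p$, and each $c$-derivative of $\chi(e^z\psi)$ costs a factor $C/\psi$. Hence $|\LL^*g|\le C\psi^{p-1}\le C_1$ there, with $C_1$ independent of $N$. In the variables $(n,c)$, define
$$f=C_1\one_{[n_*,3n_*]\times[c_-,c_+]}+\theta_N\one_{[n_*,10N]\times[c_-,c_+]} .$$
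By Lemma \ref{cat} we can choose $\theta_N>0$ so small that $C\mu_0\succ f$, with $C$ independent of $N$. By Lemma \ref{inf}, $f\succ f-\LL^*g$.

Keep only the part of \eqref{gain} where $\psi\ge1/2$. It follows that a measure of mass $\theta N^{-p}$, supported in $\{n\ge N\}$, is attainable, with $\theta>0$ independent of $N$. Arrange it on a disc of area $\pi r^3=\theta N^{-p}$. The cell mass over this disc is eventually at least $\frac12|I|\theta N^{1-p}$. This is a constant multiple of $r^{3(p-1)/p}$, which exceeds $r^\alpha$ for small $r$.
\end{proof}

\subsection{Computational Lemmas: Tools for the Free Energy}

Consider states of mass $M$, and let $0<\delta\le\min\{e^{-6},1/(4M^2)\}$. Put
$$\ell=\log(1+n/\delta),\qquad h(n)=(n+\delta)\ell-n,\qquad Q=\Delta c-c+n,$$
$$\F=\int\Big(h(n)-nc+\frac12c^2+\frac12|\nabla c|^2\Big),\qquad
\D=\int Q^2+\int(n+\delta)|\nabla(\ell-c)|^2 .$$
Since $h'=\ell\in[0,n/\delta]$, the functional $\F$ is continuous on $L^2\times H^1$. Minimizing in $n$ gives $h(n)-nc\ge-\delta(e^c-1-c)$. Hence
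\begin{equation}\label{pos}
\|c\|_\infty\le6\quad\Longrightarrow\quad\F\ge0 .
\end{equation}
The next inequality is proved in the appendix.

\begin{lemma}\label{static}
There is $C_0=C_0(M)\ge1$, independent of $\delta$, such that for every measurable $S\subset\R^3$,
$$\int_Snc\le C_0\Big(\mathcal I(S)+(1+\D)\int_Sn\Big),\qquad
\mathcal I(S)=\int_S\int_{\R^3\setminus S}\frac{n(x)n(y)}{|x-y|}\,dy\,dx .$$
\end{lemma}

Since $\|c\|_{H^1}^2=\int(n-Q)c$, the choice $S=\R^3$ gives
\begin{equation}\label{h1}
\|c\|_{H^1}^2\le C(M)(1+\D).
\end{equation}

\begin{lemma}\label{reg}
For every $\eta>0$ there is $d=d(M,\eta)\in(0,1)$ such that $\delta\le d$ and $\D\le d$ imply $\|n\|_2+\|c\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
Let $G^2=(n+\delta)e^{-c}$. As $c\ge0$, we have $4\|\nabla G\|_2^2\le\D$, and so
\begin{equation}\label{G}
\|G-\sqrt\delta\|_6^2\le C\D .
\end{equation}
Let $S=\{c>4C_0\}$. Outside $S$,
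\begin{equation}\label{out}
n\le2e^{4C_0}\big(\delta+(G-\sqrt\delta)^2\big).
\end{equation}
Split the inner integral in $\mathcal I(S)$ at $|x-y|=2M$. It is at most $1/2+C(M)d$, hence at most $1$ for small $d$. Lemma \ref{static} gives $4C_0\int_Sn\le3C_0\int_Sn$. So $n=0$ on $S$, and \eqref{out} holds everywhere. Therefore $\|n\|_2^2\le C(M)d\,(M+\|n\|_{3/2})$, and interpolation shows that $\|n\|_2$ is small. Finally $\|c\|_\infty\le C\|n-Q\|_2$.
\end{proof}

\section{Global existence, energy gap and finite-time blow-up}

\subsection{Local well-posedness and regularity criterion}

In volume-preserving coordinates $x=\Gamma_t(X)$ which move with the fluid, \eqref{ks} with $\epsilon=1$ becomes
\begin{equation}\label{met}
\partial_tn=\nabla\cdot\big(a(\nabla n-n\nabla c)\big),\qquad
\partial_tc=\nabla\cdot(a\nabla c)+n-c,\qquad a=(\nabla\Gamma_t)^{-1}(\nabla\Gamma_t)^{-T}.
\end{equation}
A protocol corresponds to a piecewise constant path $\Gamma_t$.

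\begin{pro}\label{local}
Let $a$ be piecewise smooth in time, uniformly elliptic, and bounded with all spatial derivatives on bounded time intervals.

(i) Every initial state has a unique maximal solution of \eqref{met}, continuous in time with values in the states. If its lifespan is finite, then $\|n(t)\|_q$ is unbounded for every $q>3/2$. The same holds for \eqref{ks} with $\epsilon=0$.

(ii) Suppose that the solution exists on $[0,T]$. Let $a_j\to a$ in $L^1_{\rm loc}$ with uniform bounds, and let the data converge in the Schwartz topology. Then, for large $j$, the corresponding solutions exist on $[0,T]$ and converge in that topology, uniformly in time.
\end{pro}

These are standard facts. Energy estimates for $(n,c)$ in polynomially weighted spaces $H^s\times H^{s+1}$ give a local lifespan and bounds which depend only on the bounds for $a$ and the data. Compactness and uniqueness then give (ii). A bound on $\|n\|_q$ gives a bound on $\nabla c$ in some $L^{\tilde q}$ with $\tilde q>3$, and hence on $\|n\|_\infty$, as in \cite[Section 3]{bbtw}. Taking $n=0$ and using linearity, we see that (ii) and Lemma \ref{two} also apply to \eqref{ps}.

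\subsection{Proof of Theorem \ref{supp}: Suppression of Blow-up}

The estimates of this subsection hold for all flows, steady or not, with constants independent of the flow and its amplitude. Let $\epsilon=1$ and $\|c_0\|_\infty\le\Lambda<\Lambda_*$. Choose $3/2<q_0<q_1<2$, $\Lambda'>\Lambda$ and $\kappa$ with $\sqrt{q_1}/2<\kappa<\pi/\Lambda'$. Then $\varphi(c)=\cos\big(\kappa(c-\Lambda'/2)\big)$ is positive on $[0,\Lambda']$. For $q\in\{q_0,q_1\}$ put $Y_q=\int n^q\varphi(c)^{1-q}$. Since $n$ and $c$ are transported by the same flow, the drift drops out:
\begin{align*}
Y_q'={}&-q(q-1)\int n^q\varphi^{1-q}\Big(\Big|\nabla\log n-\Big(\frac12+\frac{\varphi'}\varphi\Big)\nabla c\Big|^2+\Big(\frac{\kappa^2}q-\frac14\Big)|\nabla c|^2\Big)\\
&-(q-1)\int n^q\varphi^{-q}\varphi'\,(n-c).
\end{align*}
So, as long as $c\le\Lambda'$,
\begin{equation}\label{Y}
Y_q'+C^{-1}\int\big(|\nabla n^{q/2}|^2+n^q|\nabla c|^2\big)\le C\int n^q(n+c).
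\end{equation}
By Nash's argument \cite{na}, the solution operator of \eqref{ps} over a time $t$ has norm at most $Ct^{-3/(2q)}$ from $L^q$ to $L^\infty$. Duhamel's formula gives $c\le\Lambda e^{-t}+\tilde c$, where
\begin{equation}\label{duh}
\|\tilde c(t)\|_\infty\le C\min\{1,t\}^{1-\frac3{2q}}\sup_{[0,t]}\|n\|_q,\qquad
\|\tilde c(t)\|_{3/2}\le\sup_{[0,t]}\|n\|_{3/2}.
\end{equation}

\begin{lemma}\label{small}
Let $\|c_0\|_\infty\le\Lambda<\Lambda_*$, $\|n_0\|_1\le M$, and let $q_0>3/2$ satisfy $\Lambda<2\pi/\sqrt{q_0}$ and $q_0<2$. If $\|n_0\|_{q_0}$ is small enough, depending only on $\Lambda,M,q_0$, then for every flow the solution is global and $c<\Lambda_*$.
\end{lemma}

\begin{proof}
While $\|n\|_{q_0}$ stays below a small constant, \eqref{duh} shows that $c<\Lambda'$ and that $\|n+\tilde c\|_{3/2}$ is small. By Sobolev's inequality, $\int n^{q_0}(n+\tilde c)$ is then absorbed by the left side of \eqref{Y}. So $Y_{q_0}'\le Ce^{-t}Y_{q_0}$ and $\|n\|_{q_0}\le C\|n_0\|_{q_0}$, which closes the argument.
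\end{proof}

Now let $n_0$ be arbitrary. Since $q_1>3/2$, the Gagliardo-Nirenberg inequality bounds $\int n^{q_1+1}$ by a small multiple of $\|\nabla n^{q_1/2}\|_2^2$ plus a power of $Y_{q_1}$. Thus \eqref{Y} and \eqref{duh} give a time $T_0>0$, independent of the flow, up to which the solution exists and
$$c\le\Lambda',\qquad \|n\|_{q_1}\le C,\qquad \int_0^{T_0}\!\!\int n|\nabla c|^2\le C .$$
In the last bound we used $n\le1+n^{q_1}$ and the $L^2$ estimate for $c$.

Let $\vartheta$ solve \eqref{ps} with $\vartheta(0)=n_0$. For $\e>0$ and $\sigma=\log\big(n/(\vartheta+\e)\big)$,
$$\frac d{dt}\int n\sigma=-\int n|\nabla\sigma|^2+\int n\nabla c\cdot\nabla\sigma\le\frac14\int n|\nabla c|^2 .$$
Let $\e\to0$ and use $n\log(n/\vartheta)\ge-\vartheta$. We get $\int n\log_+(n/\vartheta)\le C$ at time $T_0$. Hence, for every $K>1$,
$$\|n\one_{n>K\vartheta}\|_1\le C/\log K,\qquad \|n\one_{n\le K\vartheta}\|_2\le K\|\vartheta(T_0)\|_2 .$$
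If $u$ is dissipation enhancing, interpolation gives $\|n(T_0)\|_{q_0}\to0$ as $A\to\infty$. Lemma \ref{small}, with $\Lambda'$ in place of $\Lambda$, completes the proof for $\epsilon=1$.

For $\epsilon=0$ we have $-\Delta c\le n$. The maximum principle bounds $\|n\|_\infty$, and hence $\|\nabla c\|_\infty$, up to a time $T_0$ independent of the flow. The same comparison with $\vartheta$ makes $\|n(T_0)\|_{q_0}$ small. Smallness persists, because
$$\frac d{dt}\int n^{q_0}\le-\big(C^{-1}-C\|n\|_{3/2}\big)\|\nabla n^{q_0/2}\|_2^2 .$$
This proves Theorem \ref{supp}. \qed

\subsection{A gap in the free energy}

From now on $\epsilon=1$ and the mass $M$ is fixed. By Lemma \ref{small} and \eqref{pos}, there is $\eta\in(0,1)$ such that, for every flow,
\begin{equation}\label{trap}
\|n\|_2+\|c\|_\infty\le\eta\ \text{ at some time}\quad\Longrightarrow\quad\text{the solution is global, and }\F\ge0\text{ from then on}.
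\end{equation}
Take $d$ from Lemma \ref{reg}. By \eqref{h1} we can fix $\delta\le d$ so small that $\delta\|\nabla c\|_2^2\le\D/4$ whenever $\D\ge d$.

\begin{lemma}\label{gap}
Let $0<E\le1$, $T=8E/d$ and $K>0$. The following holds for $R\ge R_0(M,E,K)$. Consider a solution on $[0,T]$, transported by a time-dependent flow $v$, such that
$$v=0\ \text{ for }|x|\le R,\qquad |\nabla v|\le KR,\qquad \F(0)\le E,\qquad \int(1+|x|^2)(n+c^2)\Big|_{t=0}\le K .$$

(i) If $\min_{[0,T]}\F\ge-E$, then $\min_{[0,T]}\F>-E/2$.

(ii) Let $m=r^\alpha$ with $0<\alpha<1$, let $E=C_2m\log(1/r)$, and suppose that at $t=0$
\begin{equation}\label{cluster}
\int_{|x|<C_2r}n>m/2,\qquad \|c\|_2<C_2r^{3/2}.
\end{equation}
If $r\le r_0(M,\alpha,C_2)$, then $\min_{[0,T]}\F<-E$.
\end{lemma}

\begin{proof}
The cell flux can be written in two ways:
$$n\nabla c-\nabla n=-(n+\delta)\nabla(\ell-c)-\delta\nabla c=-n\nabla(\ell-c)-\delta\nabla\ell .$$
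The first form gives
\begin{equation}\label{en}
\begin{aligned}
\F'&=-\D-\delta\int\nabla c\cdot\nabla(\ell-c)-\int\nabla c\cdot(\nabla v)\nabla c\\
&\le-\frac\D2+\frac\delta2\|\nabla c\|_2^2+KR\int_{|x|>R}|\nabla c|^2 .
\end{aligned}
\end{equation}
If $v\cdot\nabla\phi=0$, the second form shows that $y=\int\phi^2n$ satisfies
\begin{equation}\label{move}
|y'|\le2\|\nabla\phi\|_\infty\sqrt{y\D}+\int|\Delta\phi^2|\,\delta\ell,\qquad \delta\ell\le\min\{n,\sqrt n\}.
\end{equation}

Assume that $\min\F\ge-E$. Let $\tau\le T$ be the largest time such that $\D>d$ on $[0,\tau)$ and $\int_0^\tau\D\le8E$. We first show that the drift does little work on $[0,\tau]$. In \eqref{move} take $\phi=0$ for $|x|\le R/4$ and $\phi=1$ for $|x|\ge R/2$. This gives $\int_{|x|>R/2}n\le CR^{-2}$.

The sphere $|x|=s$ separates two points only for $s$ in an interval whose length is at most their distance. So the average of $\mathcal I(\{|x|>s\})$ over $s\in[R/2,3R/4]$ is at most $(4M/R)\int_{|x|>R/2}n$. Lemma \ref{static} yields
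$$\int_{|x|>3R/4}nc\le CR^{-2}(1+\D).$$
Multiply the equation for $c$ by $\chi c$, where $\chi=0$ for $|x|\le3R/4$ and $\chi=1$ for $|x|\ge R$. The norm $\|c\|_2$ is bounded on $[0,\tau]$, because $\frac d{dt}\|c\|_2\le\|Q\|_2$. We obtain $\int_0^\tau\int_{|x|>R}|\nabla c|^2\le CR^{-2}$. By \eqref{en} and the choice of $\delta$,
\begin{equation}\label{mono}
\F(t_2)+\frac38\int_{t_1}^{t_2}\D\le\F(t_1)+\frac CR,\qquad 0\le t_1\le t_2\le\tau .
\end{equation}
For large $R$ this gives $\int_0^\tau\D\le6E$, and thus $\tau<T$. By maximality, $\D(\tau)\le d$. Lemma \ref{reg} and \eqref{trap} give $\F\ge0$ on $[\tau,T]$, and \eqref{mono} gives $\F\ge-C/R$ on $[0,\tau]$. This proves (i).

For (ii), assume again that $\min\F\ge-E$. The constants now depend only on $M$ and $C_2$. Take $\phi=1$ for $|x|\le C_2r$ and $\phi=0$ for $|x|\ge2C_2r$. By \eqref{move},
$$|y'|\le Cr^{-1}\sqrt{y\D}+Cr^{-1/2}.$$
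Hence $y\ge m/4$ up to the time $\min\{\tau,t_*\}$, where $t_*=\theta mr^2/E$ and $\theta$ is a small constant. On the other hand $y(\tau)\le Cr^{3/2}\|n(\tau)\|_2<m/4$, so $t_*<\tau$. On $[0,t_*]$ we have $\|c\|_2\le C_2r^{3/2}+\sqrt{8Et_*}\le Cr\sqrt m$, and therefore
$$\frac m4\le\int\phi^2(Q-\Delta c+c)\le Cr^{3/2}\|Q\|_2+C\sqrt{rm}.$$
Since $r\ll m$, it follows that $\D\ge m^2/(Cr^3)$ on $[0,t_*]$. Integration gives $E^2\ge m^3/(Cr)$, that is, $r^{\alpha-1}\le C\log^2(1/r)$. This is false for small $r$.
\end{proof}

Next we connect the two sides of the gap. The \emph{compression} is the volume-preserving map which moves the fluid from $(x',x_3)$ to $(r^{-1/2}x',rx_3)$.

\begin{lemma}\label{family}
Let $W_0$ satisfy \eqref{col}. There is $C_2$ such that, for any opening, all small $r$ and all $\e>0$, the following holds with $m=r^\alpha$ and $E=C_2m\log(1/r)$. There is a family of protocols depending on $\lambda\in[0,1]$, each followed by the compression and one more wait, with total duration less than $\e$, whose final states satisfy
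\begin{equation}\label{ends}
\F<E\ \text{ for all }\lambda,\qquad \eqref{cluster}\ \text{ for }\lambda=0,\qquad \|n\|_2+\|c\|_\infty<\eta\ \text{ for }\lambda=1 .
\end{equation}
The parameter $\lambda$ enters only as a factor in the amplitude of one planar shear.
\end{lemma}

\begin{proof}
Let $\e'$ be very small compared with $r$, and take a state $W$ far along the sequence of Lemma \ref{conc}. Choose a cylinder $\{|x'|\le r',\ |x_3|\le L\}$ with $r'\le r^{3/2}$ and cell mass exactly $m$, and let $W^\flat$ be the restriction of $W$ to it. By Lemma \ref{rearr} we can keep this cylinder in place, cut the rest of a large disc into small pieces, and scatter these far apart. The new state differs from $W^\flat$ by a function whose $L^1$ norm on each unit ball is at most $\e'$.

Apply \eqref{conv} eight times in each direction, with $\varrho=r^{3/2}$ for $i=1,2$. The Fourier transform of the law of $\sin2\pi y$ is $O(|\xi|^{-1/2})$, so the resulting kernel is a compactly supported $C^2$ function. Apply \eqref{conv} once more, with $i=1$ and $\varrho=\lambda\varrho_0$, using the same frequency and waiting time for all $\lambda$. Then compress. The state is within $C(r)\e'$ in $L^\infty$ of a compactly supported $C^2$ function $W^*_\lambda$. Since the $L^1$ norms are bounded, the error is small in $L^2$ as well.

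The function $W_0^*$ is supported in $|x|<Cr$, and
$$\int n^*=m,\qquad n^*\le Cm/r^3,\qquad c^*+r|\nabla c^*|\le C .$$
Hence $\int h(n^*)+\frac12\|c^*\|_{H^1}^2\le Cm\log(1/r)$. Each $W^*_\lambda$ is an average of translates of $W_0^*$, and obeys the same bound by convexity. If $\varrho_0=\varrho_0(r)$ is large, $W_1^*$ is as small as we please in $L^2\cap L^\infty$. So $W^*_\lambda$ satisfies \eqref{ends} with a margin, for a suitable $C_2$.

It remains to gain closeness of $\nabla c$. Let $\e''$ bound the error in $L^2\cap L^\infty$, and wait for the time $\e''$. Apply Lemma \ref{pert} to the time-independent approximate solution $W^*_\lambda$, whose residual is at most $C(r)$. The final state is within $C(r)\sqrt{\e''}$ of $W^*_\lambda$ in $L^\infty$ and in $L^2\times H^1$. This gives \eqref{ends}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: Creation of Blow-up}

The flow will be $u=H_*e_3$, the image of the uniform stream under a volume-preserving diffeomorphism $H$. For such a flow, the function $W(t,H(X+Ate_3))$ solves \eqref{met} with
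\begin{equation}\label{aA}
a(t,X)=\big((\nabla H)^{-1}(\nabla H)^{-T}\big)(X+Ate_3).
\end{equation}

\noindent\textbf{Step 1. Straightening the data.} Every non-empty open set contains a ball on which $(n_0,c_0)$ has constant rank, and this rank is at most two. By the rank theorem there are local coordinates in which $(n_0,c_0)$ does not depend on the third one. Reparametrizing that coordinate, we make the chart preserve volume and orientation. Choose three such charts with disjoint images, in the sets where $c_0>\Lambda_*$, where the data vanish, and where $n_0>0$. Center them at the points $(i,0,0)$.

On small balls these charts extend to one compactly supported volume-preserving diffeomorphism $H^0$. Indeed, rescaling joins each chart to its affine part, and the affine parts are joined to the identity along disjoint paths. The generating fields are divergence-free on balls, so they are curls, and their potentials can be cut off. The state $W_0=(n_0,c_0)\circ H^0$ satisfies \eqref{col}.

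\vskip .05in
\noindent\textbf{Step 2. The protocols.} We construct closed paths $\Gamma^k_t$, $0\le t\le\bar t_k\le1/k$, for $k\ge1$. The $k$-th path depends on a parameter $\lambda_k\in[0,1]$.

Suppose the $k$-th opening has been chosen. Take $r_k$ so small that Lemmas \ref{gap} and \ref{family} apply, and that $T_k=8E_k/d<1/(2k)$, where $E_k=C_2r_k^\alpha\log(1/r_k)$. Run the protocol of Lemma \ref{family}, which ends at a time $t_k$, and wait a little longer than $T_k$. We call $[t_k,t_k+T_k]$ the \emph{window}. Then undo the compression and all the other maps, in reverse order.

We replace the compression and its inverse by a smooth path of linear maps
\begin{equation}\label{beta}
x\mapsto\big(\beta'(t)^{-1/2}x',\ \beta'(t)x_3\big).
\end{equation}
Here $\beta'>0$, $\beta(t)=t$ before and after this phase, and $\beta'=r_k$ in between except during two very short transitions. In particular $\beta'=r_k$ near the window. By Proposition \ref{local}, \eqref{ends} still holds at time $t_k$.

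To choose the next opening, let $f_1,f_2,\dots\in C_c^\infty$ be dense in $L^2$. Solve $\partial_t\vartheta=s\nabla\cdot(a\nabla\vartheta)$ along $\Gamma^k$ with $\vartheta(0)=f_i$, for $i\le k$ and $s,\lambda_k\in[0,1]$. The final values form a compact set $\mathcal C_k\subset L^2$. By Lemma \ref{two}, as $j\to\infty$ and then $\tau\to\infty$, the opening \eqref{open} sends a passive scalar $f$ to
$$\int_\T f\big(x+\varrho\zeta(x_2)\sin(2\pi y)e_1\big)dy .$$
This is small in $L^2$ if $\zeta=1$ outside a short interval and $\varrho$ is large. All these operators are contractions in $L^2$, so the choices can be made uniformly on $\mathcal C_k$. We choose the $(k+1)$-st opening so that, for all large $j$,
\begin{equation}\label{kill}
\text{it maps every element of }\mathcal C_k\text{ to a function of $L^2$ norm at most }1/k .
\end{equation}
The first opening is arbitrary. Denote the waiting time of the $k$-th opening by $\omega_k>0$.

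\vskip .05in
\noindent\textbf{Step 3. The steady flow.} Apart from \eqref{beta}, every map used is a composition of time-one maps of fields $v$ independent of $x_3$. Let $\chi$ increase from $0$ to $1$ on $[0,1]$. For a planar field put $\hat v=\chi(x_3/b)v$. For an axial shear write $v=\Theta'(x_1)e_3$ with $\Theta$ periodic, and put
$$\hat v=(-\partial_3,0,\partial_1)\big[\chi(x_3/b)\Theta(x_1)\big].$$
The time-one map $\mathcal G$ of $\hat v$ is called a \emph{gate}. It preserves volume, and equals the identity below a slab and the time-one map of $v$ above it. The field $\mathcal G_*e_3-e_3$ is supported in a slab and is $O(1/b)$ with each derivative, because $\partial_3\hat v=O(1/b)$. For the gates of the $k$-th path, fix $b$ so that this field has $C^k$ norm at most $1$.

For the compression, consider the map $X\mapsto(\beta'(X_3)^{-1/2}X',\beta(X_3))$. Interpolating between $\beta$ and the identity gives an isotopy generated by fields $\operatorname{curl}\big(\tfrac12\sigma(X_3)(-X_2,X_1,0)\big)$, with $\sigma$ compactly supported. Cutting off these potentials for large $|X'|$, we get a compactly supported volume-preserving diffeomorphism $P_k$ which agrees with this map near the axis. We shall use $A_kP_k(\cdot/A_k)$. Its derivatives of positive order, and those of its inverse, are bounded uniformly for $A_k\ge1$. The associated flow is $(P_{k*}e_3)(\cdot/A_k)$.

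Now place these maps in disjoint consecutive slabs along the $x_3$-axis, above the supports of the data and of $H^0$, in the order in which they occur in $\Gamma^1,\Gamma^2,\dots$. Each wait of length $t$ in $\Gamma^k$, outside the phase \eqref{beta}, becomes an empty slab of thickness $A_kt$. Let $H$ be the composition of $H^0$ and all these maps, in that order. The composition is locally finite. The field $u=H_*e_3$ is $e_3$ plus the disjointly supported contributions described above, and $(n_0,c_0)\circ H=W_0$.

We always take $A_k$ so large that the derivatives of $(P_{k*}e_3)(\cdot/A_k)$ of orders $1,\dots,k$ are bounded by $1$. Then $u$ is a steady flow, and its derivative bounds do not depend on the $A_k$ or on $\lambda=(\lambda_k)\in[0,1]^{\mathbb N}$. On compact sets it depends continuously on $\lambda$, in the product topology.

\vskip .05in
\noindent\textbf{Step 4. The amplitudes.} Let $H^k$ and $u^k$ be obtained by stopping the construction after the opening gate of $\Gamma^{k+1}$. For fixed $k$, the matrices \eqref{aA} of $H^k$ have bounds independent of $A$ and of $A_1,\dots,A_k$. Fix $A_1,\dots,A_{k-1}$, and let $A=A_k\to\infty$. The earlier slabs and all gates are crossed in a time which tends to zero, and the earlier paths are closed. Hence, for fixed $X$ and almost every $t\in[0,\bar t_k]$,
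$$\nabla H^k(X+A_kte_3)\to\nabla\Gamma^k_t(X).$$
Proposition \ref{local} shows that the following holds for $u^k$, uniformly in $\lambda$, if $A_k$ is large.

\vskip .05in
\noindent$(\mathrm N_k)$ \emph{The solution with $A=A_k$ exists up to time $t_k$. In a frame moving with velocity $A_kr_ke_3$, it satisfies \eqref{ends} at time $t_k$, and the conditions of Lemma \ref{gap} on the drift and on the initial moments hold for the window.}
\vskip .05in

Indeed, center the frame at $H^k(A_kte_3)-\Gamma^k_t(0)$. During the window, $u^k=r_ke_3$ on a ball of radius $R=\theta_kA_k$ around this point, with $\theta_k>0$ independent of $A_k$. So the drift in this frame vanishes for $|x|\le R$, and its gradient is at most $CA_k\le KR$. The states at time $t_k$ converge in the Schwartz topology, so their moments are bounded.

Next let $A_k\le A\le A_{k+1}$, let $A_k\to\infty$, and pass to a subsequence with $A_k/A\to s\in[0,1]$ and with convergent parameters. The matrices \eqref{aA} of $H^{k+1}$ converge to those of $\Gamma^k$, run in the time $s\bar t_k$, followed by the next opening. The wait of that opening lasts at least $\omega_{k+1}$. By \eqref{kill}, the following holds for $u^{k+1}$ if $A_k$ is large, whatever $A_{k+1}\ge A_k$ and $\lambda$ may be.

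\vskip .05in
\noindent$(\mathrm L_k)$ \emph{For $A_k\le A\le A_{k+1}$ and $i\le k$, the solution of \eqref{ps} with $\vartheta(0)=f_i\circ H^{-1}$ satisfies $\|\vartheta(2/k)\|_2<2/k$.}
\vskip .05in

The flow $u$ differs from $u^k$ only above a slab of thickness $\omega_{k+1}A_{k+1}$. By Proposition \ref{local}, applied in Lagrangian coordinates, $(\mathrm N_k)$ holds for $u$ if $A_{k+1}$ is large. In the same way $(\mathrm L_k)$ holds for $u$ if $A_{k+2}$ is large. Both statements are uniform in $\lambda$ and in all later choices. Each $A_k$ is thus subject to finitely many lower bounds, which depend only on $A_1,\dots,A_{k-1}$. We choose $A_k\to\infty$ inductively so that all $(\mathrm N_k)$ and $(\mathrm L_k)$ hold.

The functions $f_i\circ H^{-1}$ are dense in $L^2$, and \eqref{ps} is contractive. So $(\mathrm L_k)$ shows that $u$ is dissipation enhancing for every $\lambda$.

\vskip .05in
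\noindent\textbf{Step 5. The parameters.} Among the $\lambda$ for which the solution with $A=A_k$ exists on $[0,t_k+T_k]$, let $\mathcal U_k$ consist of those where the minimum of $\F$ over the window exceeds $-E_k$. Let $\mathcal V_k$ consist of those where it is less than $-E_k/2$. By Proposition \ref{local}, both sets are open in the compact metric space $[0,1]^{\mathbb N}$. By Lemma \ref{gap}(i) they are disjoint. The face $\{\lambda_k=0\}$ misses $\mathcal U_k$, by Lemma \ref{gap}(ii). The face $\{\lambda_k=1\}$ misses $\mathcal V_k$, by \eqref{trap}. So the continuous function
$$\Phi_k(\lambda)=\operatorname{dist}(\lambda,\mathcal U_k^c)-\operatorname{dist}(\lambda,\mathcal V_k^c)$$
is non-positive on the first face and non-negative on the second.

By Schauder's theorem, the map $\lambda\mapsto\big(\min\{1,\max\{0,\lambda_k-\Phi_k(\lambda)\}\}\big)_k$ has a fixed point. The signs on the faces force $\Phi_k(\lambda)=0$ for every $k$. Since $\mathcal U_k$ and $\mathcal V_k$ are open and disjoint, this $\lambda$ belongs to neither of them. For the corresponding flow and every $k$, the solution with $A=A_k$ therefore fails to exist on $[0,t_k+T_k]$. Its lifespan satisfies $T_k^*\le1/k$, and Theorem \ref{main} is proved. \qed

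\section{Appendix}

We prove the perturbation estimate used in Lemmas \ref{two} and \ref{family}, and then Lemma \ref{static}.

\begin{lemma}\label{pert}
Consider the free evolution with $n-c$ multiplied by a constant in $[0,1]$. Let $\|\cdot\|=\|\cdot\|_\infty+b\|\cdot\|_q$, with $b\ge0$ and $q\ge1$. Suppose that $\overline W$ solves the system on $[0,T]$ up to a residual $\mathcal R$, and that $T,|\overline W|,|\nabla\bar c|\le K$. Let $W(0)$ be a state, and put
$$\e=\|W(0)-\overline W(0)\|+T\sup_t\|\mathcal R\| .$$
If $\e\le\e_0(K)$, then the solution $W$ exists on $[0,T]$, and
$$\|W-\overline W\|+\sqrt t\,\|\nabla(c-\bar c)\|\le C(K)\e .$$
\end{lemma}

\begin{proof}
Let $y_1(t)$ and $y_2(t)$ be the suprema over $s\le t$ of $\|n-\bar n\|$ and of $\|c-\bar c\|+\sqrt s\|\nabla(c-\bar c)\|$. As long as $y_1\le1$, Duhamel's formula and the identity $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$ give
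$$y_2\le C\e+C\int_0^t\frac{y_1+y_2}{\sqrt{t-s}}\,ds,\qquad
y_1\le C\e+Cy_2+C\int_0^t\frac{y_1}{\sqrt{t-s}}\,ds .$$
Insert the first inequality into the second, and use the singular Gronwall inequality. The solution continues to time $T$ by Proposition \ref{local}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{static}]
Constants depend only on $M$. Put $n_1=n\one_S$ and $m=\int n_1$, and assume $m>0$. Let $Y(x)=e^{-|x|}/(4\pi|x|)$, and write $c=V+Z$ with $V=Y*n$ and $Z=-Y*Q$. Then $\|Z\|_\infty+\|Z\|_{H^2}\le C\sqrt\D$, so
\begin{equation}\label{a1}
\int n_1c\le Cm\sqrt\D+\mathcal I(S)+\iint Y(x-y)n_1(x)n_1(y)\,dx\,dy .
\end{equation}
We have $n\nabla V=\nabla(n-\delta\ell)-f$, where $f=n\nabla(\ell-c)+n\nabla Z$. Since $n\ge0$ and $|\nabla Z|\in H^1$,
$$F:=\|f\|_1\le C\sqrt\D\,\big(1+\|n\|_{H^{-1}}\big).$$
Let $X$ be a bounded Lipschitz field which is monotone, so that $(X(x)-X(y))\cdot(x-y)\ge0$. Test the identity for $n\nabla V$ with $X$ and symmetrize. Using $\nabla Y(x)=-(1+|x|)Y(x)\,x/|x|^2$ and $0\le n-\delta\ell\le n$, we get
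\begin{equation}\label{vir}
\frac12\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,Y(x-y)n(x)n(y)\le\int n\operatorname{div}X+F\|X\|_\infty .
\end{equation}

Call a ball of radius $s$ \emph{heavy} if its $n_1$-mass exceeds $s$. By Vitali's lemma there are disjoint heavy balls $B_i=B(x_i,s_i)$ such that every heavy ball lies in some $5B_i$. Note that $\sum s_i\le m$. For $\omega\in\mathbb S^2$, let $J_\omega$ be the image of $\bigcup5B_i$ under $x\mapsto x\cdot\omega$, and set
$$X(x)=\frac1{4\pi}\int_{\mathbb S^2}\omega\,\big|J_\omega\cap(-\infty,x\cdot\omega)\big|\,d\omega .$$
This field is monotone and Lipschitz, and $|X|\le10m$. If $x$ and $y$ lie in a common ball $5B_i$, the quotient in \eqref{vir} equals $1/3$. The divergence of $X$ is the probability that $x\cdot\omega\in J_\omega$. Hence $\operatorname{div}X\le1$, and also
$$\operatorname{div}X(x)\le\sum_i\min\Big\{1,\frac{5s_i}{|x-x_i|}\Big\}\le\sum_i\frac{6s_i}{|x-x_i|+s_i}\le6\int\frac{n_1(y)}{|x-y|}\,dy .$$
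Use the first bound on $S$ and the second outside $S$. By \eqref{vir}, the pairs lying in a common $5B_i$ contribute at most
\begin{equation}\label{a2}
C\big(m+\mathcal I(S)+mF\big)
\end{equation}
to the last integral in \eqref{a1}.

For any other pair, no ball $B(x,s)$ with $s>|x-y|$ is heavy. Write $|x-y|^{-1}=\int_{|x-y|}^\infty s^{-2}ds$, and let $\mathcal M$ be the Hardy-Littlewood maximal operator. These pairs contribute at most
$$\frac1{4\pi}\int n_1\int_0^\infty\min\Big\{1,\frac ms,Cs^2\mathcal Mn_1\Big\}\frac{ds}s\,dx\le Cm+\frac1{8\pi}\int n_1\log_+(m^2\mathcal Mn_1).$$
Let $H_1=\int n_1\log_+(m^2n_1)$. We use twice the inequality $ab\le a\log_+a+e^b\one_{b>0}$, for $a,b\ge0$, with $a=m^2n_1$.

First take $b=\frac12\log_+(m^2\mathcal Mn_1)$. The weak type estimate for $\mathcal M$ gives $\int_{b>0}e^b\le Cm^3$. So the contribution above is at most $H_1/(4\pi)+Cm$.

Next take $b=3\log_+\big(m^2G^2/(1+\D)\big)$, where $G^2=(n+\delta)e^{-c}$. Where $b>0$ we have $G>1/M\ge2\sqrt\delta$, so \eqref{G} gives $\int_{b>0}e^b\le Cm^6$. Since $n\le e^cG^2$,
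$$H_1\le\int n_1c+m\log(1+\D)+\frac13H_1+Cm^4 .$$
Thus the remaining pairs contribute at most $\frac3{8\pi}\int n_1c+Cm(1+\D)$. Combining this with \eqref{a1} and \eqref{a2}, we find
$$\int n_1c\le C\mathcal I(S)+Cm(1+\D+F).$$
For $S=\R^3$ this gives
$$\|n\|_{H^{-1}}^2=\int nV\le C\big(1+\D+\sqrt\D\,\|n\|_{H^{-1}}\big).$$
Hence $F\le C(1+\D)$, and the lemma follows.
\end{proof}

\end{document}
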